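# Survival of NLS conserved charges beyond the curvature time in a one-dimensional Gross-Pitaevskii-Poisson field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does the infrared-amplified force of weak self-gravity actually relax the conserved charges of the cubic nonlinear Schrödinger equation? Along the Jeans-stable sequence $\kappa=\eta(2\pi/L)^2$, Takada found that the initial speed of the charge $Q_3$ defines a time $\tau\propto L^{3/2}$. We go beyond this equal-time result in two ways. In the same ensemble, at leading order in the temperature $T$, we compute the normalized mean-square displacement at all times. It is bounded, and its time average is $24\sqrt{3\eta}\,T\ln L/(\chi L)$ to leading order, with $\chi$ explicit. We then treat the full nonlinear flow in its stationary Gibbs state, taking $L\to\infty$ before $T\to0$. For a family of exact charges that includes a regulated $Q_3$, we prove that the force spectrum converges to an explicit measure with no zero-frequency weight. The normalized displacement therefore tends to zero up to any fixed multiple of $\tau$. No hydrodynamic or ergodic hypothesis is used. Since $\tau$ also has the scale of the longest KPZ damping time in the box, these charges outlive the window in which KPZ broadening would occur.

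## I. Introduction

The Kardar-Parisi-Zhang (KPZ) description of one-dimensional sound assumes that only a few conserved fields survive at long times [1]. The cubic nonlinear Schrödinger equation (NLS) has infinitely many [2]. Takada [3] asked whether self-gravity removes them, and studied the first nontrivial charge $Q_3$ in the Gross-Pitaevskii-Poisson (GPP) model. A leading-order Wick calculation, supported by Monte Carlo sampling, showed that the normalized variance of the force on $Q_3$ grows like the period $L$. This shortens the curvature time from $L^2$ to $L^{3/2}$. Reference [3] stresses that this is an equal-time statement and leaves the force spectrum open.

A large force moves a charge far only if it keeps its direction. The question of this paper is whether the gravitational force does so for as long as the curvature time.

We show that at low temperature it does not. The amplified force couples a long density wave to the energy of short phonons. Gravity makes the long wave subsonic, whereas every phonon is supersonic, so the two dephase on the sound-crossing scale $L$. We first make this exact at the order used in Ref. [3]. Our main result then establishes it for the nonlinear equation, with the thermodynamic limit taken first.

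The mechanism is related to kinetic blocking, the vanishing of the leading collision term in homogeneous one-dimensional long-range systems [4]. Biagetti *et al.* [5] obtained blocking for integrable fluids from a correlated-fluid-cell ansatz, and rigorous Lenard-Balescu results exist for particles with purely mean-field forces [6]. Sharp ballistic correlation functions have been proved for the unperturbed Toda lattice [7] and are predicted for the NLS by generalized hydrodynamics [8]. The Gibbs-measure method of Refs. [9,10] bounds a displacement by elapsed time multiplied by an equal-time speed. Applied directly to our charges, that bound stops at the curvature time.

We pass this limit by combining three existing ideas: correcting a charge by a bilocal term [11], replacing currents by conserved densities up to time derivatives [12], and using Lax-operator densities for rough fields [13]. What is new is a proof that this replacement closes for the low-temperature GPP field, and the resulting force spectrum.

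Section II fixes the model. Section III gives the all-time displacement at leading order, and Sec. IV proves the nonlinear result. Section V draws the consequence for KPZ, and Sec. VI concludes. The appendices contain the supporting estimates.

## II. Model and the dynamical question

We set $\hbar=m=g=\rho_0=1$ and work on a ring of length $L$, with $k_n=2\pi n/L$. The GPP equation is

$$
i\psi_t=-\tfrac12\psi_{xx}+\rho\psi+\Phi\psi,\qquad \Phi_x=\kappa R,\qquad R=\partial_x^{-1}(\rho-\bar\rho). \tag{1}
$$

Here $\rho=|\psi|^2$, $\bar\rho$ is its spatial mean, and $R$ and $\Phi$ have zero mean. Throughout, $\kappa=\eta k_1^2$ with $0<\eta<1$ fixed. With $\delta\rho=\rho-1$, the conserved energy satisfies

$$
H=\tfrac12\int\left(|\psi_x|^2+\delta\rho^2-\kappa R^2\right)dx\ \ge\ \tfrac12\int\left(|\psi_x|^2+(1-\eta)\delta\rho^2\right)dx . \tag{2}
$$

Writing $u$ for the phase gradient, the charge and force law of Ref. [3] become

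$$
Q_3=\int\Big(\rho u^3+3\rho^2u+\rho_xu_x+\frac{3u\rho_x^2}{4\rho}\Big)dx,\qquad
\dot Q_3=\kappa F_3,\qquad F_3=-3\int R\left(|\psi_x|^2+\delta\rho^2\right)dx, \tag{3}
$$

where we used $\int R=\int R\rho=\int R\rho_{xx}=0$. For any charge $Q$, define

$$
\mathcal D_Q(t)=\frac{\langle[Q(t)-Q(0)]^2\rangle}{\operatorname{Var}Q},\qquad
\tau_Q^2=\frac{\operatorname{Var}Q}{\langle\dot Q^2\rangle}. \tag{4}
$$

Initially $\mathcal D_Q\simeq(t/\tau_Q)^2$. We ask whether $\mathcal D_Q$ is of order one when $t\sim\tau_Q$.

Linear waves have phase speed $c(k)=(1+k^2/4-\kappa/k^2)^{1/2}$ and frequency $\omega(k)=|k|c(k)$. Three limiting velocities will appear:

$$
c_n=\sqrt{1-\eta/n^2},\qquad \Lambda_q=\operatorname{sgn}(q)\sqrt{1+q^2/4},\qquad v_q=2\Lambda_q-\Lambda_q^{-1}. \tag{5}
$$

They are the speed of the $n$th box mode and the phase and group velocities of a phonon. Note that $c_n<1<|v_q|$. Both of our results involve the function

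$$
C_y(s)=2\eta^2\sum_{n\ge1}\frac1{n^2-\eta}\int\frac{dq}{2\pi}\,y(q)^2\cos\left[ns(v_q-c_n)\right],\qquad s=k_1t, \tag{6}
$$

where the even weight $y$ depends on the charge.

## III. What the force does at later times

### A. The displacement at leading order

The ensemble of Ref. [3] has independent Gaussian modes $0<|k|\le k_{\rm UV}$, with

$$
\langle|\delta\rho_k|^2\rangle=\frac{T}{Lc(k)^2},\qquad \langle|u_k|^2\rangle=\frac TL .
$$

We condition it on $\rho>0$ and put

$$
\chi=\int_{-k_{\rm UV}}^{k_{\rm UV}}\frac{dk}{2\pi}\,\frac{(6+k^2)^2}{1+k^2/4}.
$$

**Result 1.** *For every $t$ and every large $L$, the limit $d_L(t)=\lim_{T\to0}\mathcal D_{Q_3}(t)/T$ exists. If $\bar d_L$ is its infinite-time average, then*

$$
\bar d_L\le\sup_t d_L(t)\le2\bar d_L,\qquad
\bar d_L=\frac{24\sqrt{3\eta}\,\ln L+O(1)}{\chi L}. \tag{7}
$$

*On the sound-crossing scale,*

$$
\lim_{L\to\infty}L\,d_L(s/k_1)=\frac2\chi\int_0^s(s-s')\,C_y(s')\,ds',\qquad y=-6\cdot\mathbf 1_{|q|\le k_{\rm UV}}. \tag{8}
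$$

The initial parabola would give a value of order one for $d_L(L^{3/2})$. The true value is $O(L^{-1}\ln L)$.

### B. Why is the displacement bounded?

Appendix A shows that only the cubic part of $F_3$, evaluated on the linear flow, contributes to $d_L$. Decompose that flow into waves $e^{ip(x-\lambda t)}$ with $\lambda=\pm c(p)$. A wave of density amplitude $b$ has velocity amplitude $\lambda b$, and $\langle|b|^2\rangle=T/(2L\lambda^2)$. Symmetrizing Eq. (3) gives

$$
F_3^{(3)}=iL\sum V\,b_1b_2b_3\,e^{-i\Omega t},\qquad
V=\sum_{\rm cyclic}\frac{1+\lambda_2\lambda_3-p_2p_3/4}{p_1},\qquad \Omega=\sum_jp_j\lambda_j .
$$

The sum runs over ordered triples of retained waves with $p_1+p_2+p_3=0$. There are no self-contractions because no $p_j$ vanishes. Wick's theorem and two time integrations give

$$
d_L(t)=\frac1{L\chi_L}\,\frac{3\kappa^2}{2L}\sum\frac{V^2}{(\lambda_1\lambda_2\lambda_3)^2}\,\frac{1-\cos\Omega t}{\Omega^2}, \tag{9}
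$$

where $\chi_L=L^{-1}\sum_k(6+k^2)^2/c(k)^2=\chi+O(1/L)$.

The magnitudes in a triple are $k$, $q$ and $k+q$. Since $c$ is strictly increasing,

$$
|\Omega|\ \ge\ \Delta=k[c(k+q)-c(k)]+q[c(k+q)-c(q)]>0. \tag{10}
$$

No triple is resonant, so the inequalities in Eq. (7) follow from Eq. (9). The logarithm comes from almost resonant waves moving in the same direction. Appendix A evaluates it and proves Eq. (8).

Result 1 takes $T\to0$ at fixed $L$ and $t$. It therefore says nothing about a large system at fixed temperature, where phonons interact many times during one sound crossing. We now turn to that regime.

## IV. Why the charges survive under the nonlinear flow

### A. Which charges can be followed in a Gibbs state?

From here on, averages refer to the Gibbs measure $\propto e^{-H/T}$, with no ultraviolet cutoff. Bourgain proved that the periodic cubic NLS is globally well posed in $L^2$ and preserves its Gibbs measure [14]. His Galerkin argument applies to Eq. (1). The extra term $\Phi\psi$ is locally Lipschitz on $H^r$ for $0\le r\le1$, and Eq. (2) keeps the density bounded relative to the Gaussian reference measure.

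Gibbs fields have Brownian regularity, so $Q_3$ itself is undefined. We regulate it without spoiling its conservation at $\kappa=0$. For $\sigma>1$, let $m_\sigma$ be the periodic solution with $|m|<1$ of the Zakharov-Shabat Riccati equation [2],

$$
m_x=\psi-2\sigma m-\bar\psi m^2. \tag{11}
$$

Put

$$
z=\sqrt{1+\sigma^2}-\sigma,\qquad \nu=z+z^{-1},\qquad w=\bar\psi m,\qquad \delta w=w-z,\qquad \ell_\sigma=\frac{\delta\rho-\nu\,\delta w}{z}.
$$

On the uniform condensate, $m=z\psi$ and $\ell_\sigma=0$. Appendix B derives the exact balance law

$$
w_t+\partial_xJ=-\tfrac i2\kappa R\,\partial_\sigma w-\kappa(S_1-\bar\rho S_2),\qquad
J=i\left[\tfrac12(w_x+w^2)+2\sigma w-\rho\right], \tag{12}
$$

where $S_1$ and $S_2$ are quasi-local in the sense of Sec. IV C.

For finitely many distinct $\sigma_j>1$ and real $\alpha_j$, not all zero, we consider the exact NLS charge

$$
\mathcal Q=\sum_j\alpha_j\operatorname{Im}\int\ell_{\sigma_j}\,dx,\qquad \sum_j\alpha_j=0. \tag{13}
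$$

For smooth fields with momentum $\mathcal P$, iterating Eq. (11) gives

$$
\operatorname{Im}\int\ell_\sigma\,dx=\mathcal P-\frac{Q_3-3\mathcal P}{4\sigma^2}+O(\sigma^{-4}).
$$

Thus $\frac{16}3\sigma^2\operatorname{Im}\int(\ell_{2\sigma}-\ell_\sigma)\,dx$ is a regulated $Q_3-3\mathcal P$. Other coefficients regulate the higher odd charges.

The charge and force weights of $\mathcal Q$ are

$$
h(q)=\sum_j\frac{\alpha_j\sigma_j}{2z_j\Lambda_q(\sigma_j^2+\Lambda_q^2)},\qquad
y(q)=\sum_j\frac{\alpha_j\sigma_j}{4z_j}\left[\frac1{(\sigma_j^2+1)(\sigma_j^2+\Lambda_q^2)}+\frac2{(\sigma_j^2+\Lambda_q^2)^2}\right]. \tag{14}
$$

Neither vanishes identically, since their poles in $\Lambda_q^2$ are distinct. For the regulated $Q_3$, $y\to-6$ pointwise as $\sigma\to\infty$, in agreement with Eq. (8).

### B. The nonlinear result

**Result 2.** *Fix $0<\eta<1$ and a charge (13), and evolve Gibbs data by Eq. (1).*

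*(a) For every sufficiently small $T$, the ratio $\tau_{\mathcal Q}^2/L^3$ has a finite positive limit as $L\to\infty$, and*

$$
\lim_{T\to0}\lim_{L\to\infty}\frac{T\tau_{\mathcal Q}^2}{L^3}=\frac1{4\pi^2C_y(0)}\int\frac{dq}{2\pi}\,h(q)^2 . \tag{15}
$$

*(b) For every $s_0>0$,*

$$
\lim_{T\to0}\limsup_{L\to\infty}\ \sup_{|s|\le s_0}\left|\frac{\langle\dot{\mathcal Q}(s/k_1)\,\dot{\mathcal Q}(0)\rangle}{k_1^2T^3}-C_y(s)\right|=0. \tag{16}
$$

*(c) For every $M>0$,*

$$
\lim_{T\to0}\limsup_{L\to\infty}\ \sup_{|t|\le M\tau_{\mathcal Q}}\mathcal D_{\mathcal Q}(t)=0. \tag{17}
$$

Part (a) proves the infrared amplification of Ref. [3] in a stationary nonlinear state. Parts (b) and (c) show that it does not relax the charge on the curvature scale.

The proof never approximates a trajectory. It approximates the resolvent of the time evolution by a bilinear form in exact conserved densities. Stationarity then reduces every error to an equal-time average.

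### C. Two static inputs

Consider translation-covariant fields $X(x)$ that are invariant under a global phase rotation. Call $X$ *quasi-local* if, in the $\kappa=0$ Gibbs state and uniformly in $L$, it has all moments and can be approximated by functions of $\psi|_{[x-r,x+r]}$. The error must decay faster than any power of $r$ in every $L^p$.

In the infinite-volume $\kappa=0$ state, set

$$
(X,Y)=\int dx\,\langle X(x)\overline{Y(0)}\rangle_{\rm c},\qquad \|X\|^2=(X,X).
$$

We write $X\cong Y$ when $\|X-Y\|=0$. Constants and total derivatives are null. We also write $\hat X_n=L^{-1/2}\int e^{-ik_nx}X\,dx$, and "sd" for the standard deviation in the GPP Gibbs state.

**Lemma 1 (large $L$).** *Let $T$ be small and fixed, and let $X,Y$ be quasi-local and centered in the $\kappa=0$ state. In the GPP Gibbs state, their Fourier modes converge jointly, with all moments, to centered Gaussians. For $n\ne0$,*

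$$
\langle\hat X_n\overline{\hat Y_{n'}}\rangle\to\delta_{nn'}\left[(X,Y)+\frac\eta T\,\frac{(X,\rho)(\rho,Y)}{n^2-\eta_T}\right],\qquad \eta_T=\frac{\eta\|\rho\|^2}T<1. \tag{18}
$$

*For $n=0$ the second term is absent. If $\Gamma$ is bounded and piecewise continuous, then*

$$
B=L^{-1}\iint\Gamma(x/L,x'/L)\,X(x)Y(x')\,dx\,dx'
$$

*has bounded moments, and $\limsup_L\operatorname{sd}B\le C\|\Gamma\|_{L^2}\|X\|\|Y\|$ with $C$ independent of $T$.*

Next, take a smooth phase-invariant function of $\psi$ and finitely many $m_\sigma$, $\partial_\sigma m_\sigma$, with polynomially bounded derivatives. It has *degree $d$* if it vanishes to order $d$ on the condensate. Products add degrees, and convolution with a Schwartz function preserves them.

**Lemma 2 (small $T$).** *Fields $X,Y$ of degrees $d,d'$ are quasi-local. As $T\to0$, $T^{-(d+d')/2}(X,Y)$ converges, and so does the infinite-volume mean of $T^{-d/2}X$. The limits are obtained by keeping the leading Taylor terms and using the Gaussian field in which $\delta\rho$ and $u$ are independent, with spectra $(1+k^2/4)^{-1}$ and $1$, and*

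$$
(\partial_x+\nu)\,\delta w=\delta\rho+z\left(\tfrac12\delta\rho_x-iu\right). \tag{19}
$$

Both lemmas are proved in Appendix C.

### D. Long waves and phonon densities

In the Gaussian field, a quadratic density splits, up to null terms, into two orthogonal parts. The *diagonal* part integrates to $\sum_qh(q)E_q$, where $E_q$ is the energy of phonon $q$. We call $h$ its symbol. Its squared norm is $\int|h|^2dq/2\pi$. The *off-diagonal* part pairs counterpropagating waves of equal wavelength.

For a wave with $u_k=\Lambda\,\delta\rho_k$ and $\Lambda^2=1+k^2/4$, Eq. (19) gives

$$
\delta w_k=\frac{\delta\rho_k}{z^{-1}+ik/2+i\Lambda}. \tag{20}
$$

Its energy per length is $2\Lambda^2|\delta\rho_k|^2$. Using $z^{-1}-z=2\sigma$, we find the symbols

$$
\delta w^2:\ \ \frac z{2\Lambda^2(\sigma+i\Lambda)},\qquad\quad
Z_\sigma=-\frac{\delta w(\delta w-z\,\delta\rho)}{z^3}:\ \ h_\sigma=\frac i{2z\Lambda(\sigma+i\Lambda)}. \tag{21}
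$$

The coefficient of a pair $(k,\Lambda),(-k,\Lambda')$ in $Z_\sigma$ is proportional to $\Lambda+\Lambda'$, so $Z_\sigma$ is purely diagonal.

Near the condensate, Eq. (11) reads

$$
m_x/m=\rho/w-2\sigma-w=\ell_\sigma-Z_\sigma+(\text{cubic terms}).
$$

Extend $\ln(m_\sigma/m_{\sigma'})$ and $\ln|m_\sigma|$ from a neighborhood of the condensate to smooth phase-invariant functions, and subtract their $x$ derivatives. This shows that $\ell_\sigma-\ell_{\sigma'}$ and $\operatorname{Re}\ell_\sigma$ are equivalent to fields of degree two. Their leading terms are $Z_\sigma-Z_{\sigma'}$ and $\operatorname{Re}Z_\sigma$. In particular, the density of $\mathcal Q$ has the symbol $h$ of Eq. (14).

*The force.* By Eq. (12),

$$
\dot{\mathcal Q}=\kappa\int RX\,dx+\dots,\qquad X=\sum_j\frac{\alpha_j\nu_j}{2z_j}\operatorname{Re}\partial_\sigma w\big|_{\sigma_j}.
$$

The omitted $S_1,S_2$ terms have standard deviation $O(\kappa\sqrt L)$ by Lemma 1. Means play no role, since $\langle\dot{\mathcal Q}\rangle=0$ by stationarity.

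Now differentiate $\operatorname{Re}w=z+\delta\rho/\nu-(z/\nu)\operatorname{Re}\ell_\sigma$ in $\sigma$. The term proportional to $\delta\rho$ drops out because $\int R\rho=0$. We may therefore take $X$ to have degree two. Its leading term is diagonal, with symbol

$$
-\sum_j\frac{\alpha_j\nu_j}{4z_j}\,\partial_\sigma\frac1{\nu(\sigma^2+\Lambda^2)}\Big|_{\sigma_j}=y .
$$

Let $f=\dot{\mathcal Q}/(k_1T^{3/2})$. The kernel of $\partial_x^{-1}$ is a bounded sawtooth, whose Fourier tail beyond $N$ has $L^2$ norm $O(N^{-1/2})$. The lemmas give

$$
f_N=\frac\eta{T^{3/2}}\sum_{0<|n|\le N}\frac{\hat\rho_n\hat X_{-n}}{in},\qquad
\limsup_{L\to\infty}\operatorname{sd}(f-f_N)\le CN^{-1/2}, \tag{22}
$$

uniformly in small $T$. Equation (18) then yields, at fixed $T$,

$$
\lim_{L\to\infty}\frac{\langle\dot{\mathcal Q}^2\rangle}{k_1^2}=2\eta^2\left[\|\rho\|^2\|X\|^2-(\rho,X)^2\right]\sum_{n\ge1}\frac1{n^2-\eta_T}. \tag{23}
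$$

By Lemma 2 this is $T^3[C_y(0)+o(1)]$. Likewise $\lim_L\operatorname{Var}\mathcal Q/L=T^2[\int h^2dq/2\pi+o(1)]$. This proves part (a).

*Equations of motion.* Put $W_\sigma=-(\nu/z)\delta w=\ell_\sigma-\delta\rho/z$, and take a fixed Fourier mode $n\neq0$ of Eq. (12). By Lemma 1, replacing $\partial_\sigma w$ by its mean and dropping $S_1,S_2$ changes $\partial_s\hat W_n$ by $O(L^{-1/2})$ in every moment. By Lemma 2, that mean is $-2z/\nu+o(\sqrt T)$. Hence

$$
\partial_s\hat W_n=-in\,\hat I_n+o_L(1),\qquad
I=i\left[c_n^2\,\delta\rho+\frac{\ell_\sigma}z-\frac{\nu\,\delta w^2}{2z}\right]+o(\sqrt T)\,\delta\rho , \tag{24}
$$

where $o_L(1)$ vanishes in every moment as $L\to\infty$ at fixed $T$.

*Long waves.* Fix one $\sigma$, and put $\tilde\rho=-z\operatorname{Re}W_\sigma$ and $\tilde u=\operatorname{Im}W_\sigma$. Then $\|\tilde\rho-\rho\|=O(T)$, and the linear part of $\tilde u$ is equivalent to $u$. By Eq. (24), their currents are $\tilde u$ and $c_n^2\tilde\rho$, up to errors of norm $O(T)$. Therefore

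$$
\xi_{n,\pm}=\tfrac12\big(\hat{\tilde\rho}_n\pm\hat{\tilde u}_n/c_n\big)\qquad\text{obeys}\qquad
\partial_s\xi_{n,\pm}=\mp inc_n\,\xi_{n,\pm}+O(T)+o_L(1). \tag{25}
$$

Equation (18) gives $T^{-1}\langle\xi_{n,\pm}\overline{\hat\rho_n}\rangle\to1/(2c_n^2)$ as $L\to\infty$ and then $T\to0$.

*Phonon densities.* Call a finite sum $a=\sum_j\beta_jW_{\sigma_j}$ *admissible* if its complex coefficients satisfy $\sum\beta_j=\sum\beta_j/z_j=0$. Then $a=\sum\beta_j\ell_{\sigma_j}$ is equivalent to a field of degree two, with symbol $h_a=\sum\beta_jh_{\sigma_j}$.

The same constraints make its current $I_a$ equivalent to a field of degree two, up to an error of norm $o(T)$. Its symbol follows from Eq. (21) and the identity

$$
h_\sigma\left(\frac iz-\frac{\nu z}{2\Lambda}\right)=\left(2\Lambda-\frac1\Lambda\right)h_\sigma+\frac i{2\Lambda^2}-\frac1{z\Lambda}.
$$

The last two terms cancel in an admissible sum. Thus $I_a$ has the diagonal symbol $v_qh_a(q)$.

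### E. Why these densities suffice

Two completeness properties close the argument.

**First, for nonreal $\zeta$, the functions $(v_q-\zeta)h_a(q)$ are dense in $L^2(dq)$.** Suppose $\phi\in L^2$ annihilates all of them, and define

$$
\Psi(\sigma)=\int\frac{\phi(q)(v_q-\zeta)}{\Lambda_q(\sigma+i\Lambda_q)}\,dq .
$$

Then $\sum\beta_j\Psi(\sigma_j)/z_j=0$ for all admissible coefficients, so $\Psi=C_1z+C_2$ for $\sigma>1$. Both sides are analytic on the connected domain $\mathbb C\setminus\{i\lambda:\lambda\in\mathbb R,\ |\lambda|\ge1\}$, and so they agree there.

On the real axis, $\Psi\to0$ as $\sigma\to\pm\infty$. In contrast, $z\to0$ at $+\infty$ and $z\to\infty$ at $-\infty$. Hence $C_1=C_2=0$. Since $q\mapsto\Lambda_q$ is injective, Stieltjes inversion gives $\phi=0$.

**Second, any off-diagonal density can be approximated by the leading part of a time derivative.** Put $\mu=z^{-1}+ik/2$. By Eq. (20), the responses of $\delta w$ and $\overline{\delta w}$ to a wave are $(\mu+i\Lambda)^{-1}$ and $(\mu-i\Lambda)^{-1}$. Over the two signs of $\Lambda$, these form a matrix with determinant $-4i\mu\Lambda/(\mu^2+\Lambda^2)^2\neq0$.

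Schwartz convolutions of $\delta w$ and $\overline{\delta w}$ therefore separate the two directions of propagation. Sums $Y$ of products of two such convolutions realize every smooth off-diagonal coefficient with compact support away from $k=0$.

By Eq. (12), the NLS time derivative $\dot Y$ again has degree two, because the convolutions absorb all spatial derivatives. Its leading term is that of $Y$ multiplied by $\mp2ik|\Lambda|$. These terms are dense among the off-diagonal densities. Gravity adds only $O(L^{-3/2})$ to the derivative pointwise, since $R=O(\sqrt L)$ in every moment.

### F. The force spectrum and the displacement

Fix $\gamma>0$, $N$ and $\varepsilon>0$. For each $0<|n|\le N$ and each sign, choose an admissible $a$ with

$$
\left\|[\gamma-in(v_q\mp c_n)]h_a-y\right\|_{L^2}<\varepsilon . \tag{26}
$$

Then choose $Y$ so that the leading part of $\dot Y$ is within $\varepsilon$ of the off-diagonal part of $-inI_a$. These choices depend on $n$ and the sign, but not on $T$ or $L$. Define

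$$
G=\frac\eta{T^{3/2}}\sum_{0<|n|\le N}\sum_\pm\frac1{in}\,\xi_{n,\pm}\big(\hat a_{-n}+k_1\hat Y_{-n}\big).
$$

By Eqs. (24) and (25), applying $\gamma-\partial_s$ replaces the last bracket by the mode $-n$ of

$$
(\gamma\pm inc_n)a-inI_a-\dot Y .
$$

The error in $(\gamma-\partial_s)G$ is $O(\sqrt T)+o_L(1)$. By construction, the displayed field differs from $X$ by at most $[2\varepsilon+o(1)]T$ in norm. Also $\xi_{n,+}+\xi_{n,-}=\hat\rho_n+O(T)+o_L(1)$. With Eq. (22), we obtain

$$
\limsup_{T\to0}\limsup_{L\to\infty}\ \operatorname{sd}\left[(\gamma-\partial_s)G-f\right]\le C\left(N^{-1/2}+N\varepsilon\right). \tag{27}
$$

Time evolution is unitary in $L^2$ of the Gibbs measure, so $(\gamma-\partial_s)^{-1}$ has norm at most $1/\gamma$. Since $f$ has mean zero, the covariance of $G$ with $f_N$ approximates

$$
\int_0^\infty e^{-\gamma s}\langle f(s)f(0)\rangle\,ds
$$

to within $C/\gamma$ times the right side of Eq. (27).

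That covariance is an equal-time average. Lemma 1 evaluates it by Wick's rule. Fields of degrees one and two are asymptotically orthogonal by Lemma 2, so its limit is

$$
\sum_{0<|n|\le N}\sum_\pm\frac{\eta^2}{2n^2c_n^2}\int\frac{dq}{2\pi}\,h_a\,y .
$$

Use Eq. (26), let $\varepsilon\to0$, and then let $N\to\infty$. The result is

$$
\sum_{n\ne0}\sum_\pm\frac{\eta^2}{2(n^2-\eta)}\int\frac{dq}{2\pi}\,\frac{y(q)^2}{\gamma-in(v_q\mp c_n)}=\int_0^\infty e^{-\gamma s}C_y(s)\,ds, \tag{28}
$$

where we used that $y$ is even and $v_q$ is odd.

Let $\Sigma_{L,T}(d\varpi)$ and $\Sigma(d\varpi)$ be the symmetric spectral measures of $\langle f(s)f(0)\rangle$ and $C_y$. Equation (28) gives convergence of their Poisson integrals for every $\gamma>0$, and these integrals determine a symmetric measure. Equation (23) gives convergence of the total mass. Hence $\Sigma_{L,T}\to\Sigma$ weakly as $L\to\infty$ and then $T\to0$. This proves part (b).

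For $\delta<1$, the condition $n|v_q-c_n|\le\delta$ requires $n\ge\eta/(2\delta)$ and $0<q\le C\sqrt{\delta/n}$. Consequently,

$$
\Sigma([-\delta,\delta])\le C\sqrt\delta\sum_{n\ge\eta/(2\delta)}n^{-5/2}=O(\delta^2). \tag{29}
$$

The limiting spectrum has neither an atom nor a positive density at zero frequency.

Finally, stationarity gives the exact formula

$$
\mathcal D_{\mathcal Q}(t)=\frac{t^2}{\tau_{\mathcal Q}^2}\int\left[\frac{\sin(\varpi k_1t/2)}{\varpi k_1t/2}\right]^2\frac{\Sigma_{L,T}(d\varpi)}{\Sigma_{L,T}(\mathbb R)} .
$$

For $k_1|t|\le\delta^{-2}$, this is $O(1/L)$ by part (a). For all other $|t|\le M\tau_{\mathcal Q}$, it is at most

$$
M^2\left[\frac{\Sigma_{L,T}([-\delta,\delta])}{\Sigma_{L,T}(\mathbb R)}+4\delta^2\right].
$$

Weak convergence and Eq. (29) bound the iterated upper limit by $CM^2\delta^2$. Letting $\delta\to0$ proves part (c).

## V. What this result implies for KPZ

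Reference [3] identifies relaxation of the higher charges as the first requirement for a gravity-induced KPZ regime. In nonlinear fluctuating hydrodynamics [1], a sound mode of wave number $k$ is damped in a time of order $T^{-1/2}|k|^{-3/2}$. The factor $T^{1/2}$ in the rate is the thermal amplitude multiplying the Burgers coupling. The longest such time in the box is of order $T^{-1/2}L^{3/2}$, which by Eq. (15) is the scale of $\tau_{\mathcal Q}$.

The equal-time result alone would thus allow the charges to relax just as the lowest modes reach their KPZ time. Equation (17) excludes this. The normalized autocorrelation $1-\mathcal D_{\mathcal Q}/2$ tends to one over any fixed multiple of that time. Along the stable sequence at low temperature, the first requirement fails. This does not exclude a $|k|^{3/2}$ linewidth that coexists with the charges.

The eventual relaxation time is not determined here. Setting the interaction range equal to $L$ in the kinetic theory of Ref. [5] suggests $L^3$, but we have not proved this. Result 2 also gives no rate of convergence in $T$, and it resolves frequencies only on the scale $1/L$. The logarithm in Result 1 is claimed only when $T\to0$ is taken first.

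## VI. Conclusion

At low temperature, the long waves that amplify the gravitational force on an NLS charge are too slow to resonate with the phonons they act on. In the ensemble of Ref. [3], the leading-order mean-square displacement of $Q_3$ remains $O(TL^{-1}\ln L)$ for all time. In the nonlinear Gibbs state, with the thermodynamic limit taken before the low-temperature limit, the force correlation converges to Eq. (6). The regulated charges then stay frozen beyond every fixed multiple of the $L^{3/2}$ curvature time.

## Appendix A: The three-wave sum

*Existence of the limit.* Write the initial data as $\sqrt T$ times a fixed Gaussian trigonometric polynomial. The conditioning event has probability tending to one.

A positive periodic function satisfies $\rho_x^2\le2\rho\|\rho_{xx}\|_\infty$. Separating the cases $\|\delta\rho\|_\infty\le\frac12$ and $\|\delta\rho\|_\infty>\frac12$ gives

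$$
\rho_x^2/\rho\le2\|\rho_x\|_\infty^2+4\|\delta\rho\|_\infty\|\rho_{xx}\|_\infty .
$$

Since $\int u=0$, both $H/T$ and $|Q_3|/T$ are initially bounded by a polynomial in the Gaussian amplitudes. Equations (2) and (3) give $|F_3(t)|\le C_LH^{3/2}$ at all times.

The flow depends smoothly on its data in $H^1$, so $F_3(t)/T^{3/2}$ converges to the cubic form on the linear flow. Also $Q_3/T$ converges to the quadratic form $\int(6\,\delta\rho\,u+\delta\rho_xu_x)\,dx$. Dominated convergence proves Eq. (9).

*The time average.* We evaluate $L\chi_L\bar d_L$. Let $k=k_n\le q$ be the two smaller magnitudes in a triple. All speeds are bounded above and below, and $V=O(1/k)$.

If the three waves do not move in the same direction, then $|\Omega|\ge2\omega(k)$. These triples contribute $O(\kappa^2\sum_nk_n^{-4})=O(1)$.

For waves moving in the same direction, $|\Omega|=\Delta$. Put $\Xi=1/k+1/q-1/(k+q)$. In Eq. (10), write each difference of speeds as a difference of squares divided by a sum. Then

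$$
|V|\simeq2\Xi,\qquad \Delta\simeq\tfrac38kq(k+q)+\tfrac12\kappa\,\Xi ,
$$

with relative errors $O(q^2+n^{-2})$. The two sides of the second relation are uniformly comparable.

Each ordered pair $(k,q)$ occurs twelve times. There are three positions for the largest wave, two overall signs, and two directions. Up to the same relative error, the sum is

$$
\frac{288}L\sum_{k,q>0,\ k+q\le k_{\rm UV}}\left[1+\frac{3k^2q^2}{4\kappa}\,\frac{(k+q)^2}{k^2+kq+q^2}\right]^{-2}.
$$

For $k\le q$, the summand is $U_n(q)[1+O(k/q)]$, where $U_n(q)=(1+3n^2q^2/4\eta)^{-2}$. Each of the following contributes $O(1)$:

- The relative errors $q^2$ and $n^{-2}$ give $O(\sum n^{-3})$.
- The terms with $n>\sqrt L$ give $O(L^3\sum_{n>\sqrt L}n^{-7})$.
- For $n\le\sqrt L$, the error $k/q$ gives $O\big(\sum(n/L)\ln(2+L/n^2)\big)$.
- For $n\le\sqrt L$, replacing the $q$ sum by an integral over $(0,\infty)$ costs $O(n/L+n^{-4})$ per term.

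Therefore

$$
L\chi_L\bar d_L=576\sum_{n\le\sqrt L}\int_0^\infty\frac{dq}{2\pi}\,U_n(q)+O(1)=\sum_{n\le\sqrt L}\frac{48\sqrt{3\eta}}n+O(1),
$$

which proves Eq. (7).

*The sound-crossing scale.* At $t=s/k_1$, triples with smallest magnitude $k_n$ contribute at most $Cs^2/n^2$ to $Ld_L$. We may therefore take the limit at fixed $n$.

If the two short waves counterpropagate, $k_nV\to0$. Otherwise $k_n|V|\to2\Lambda_q^2$ and $|\Omega|/k_n\to|v_q\mp c_n|$. Counting positions and signs gives

$$
\chi Ld_L\to\frac{72\eta^2}\pi\sum_{n\ge1}\frac1{n^2(n^2-\eta)}\int_{-k_{\rm UV}}^{k_{\rm UV}}\frac{1-\cos[ns(v_q-c_n)]}{(v_q-c_n)^2}\,dq ,
$$

which is Eq. (8).

## Appendix B: The Riccati density

The NLS is the compatibility condition of $\mathbf v_x=\mathsf U\mathbf v$ and $\mathbf v_t=\mathsf V\mathbf v$, where

$$
\mathsf U=\begin{pmatrix}-\sigma&\psi\\ \bar\psi&\sigma\end{pmatrix},\qquad
\mathsf V=i\begin{pmatrix}\sigma^2-\rho/2&\psi_x/2-\sigma\psi\\ -\bar\psi_x/2-\sigma\bar\psi&\rho/2-\sigma^2\end{pmatrix}.
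$$

The ratio $m=\mathrm v_1/\mathrm v_2$ solves Eq. (11).

*Locality.* For $\operatorname{Re}\sigma>0$, Eq. (11) maps the closed unit disk into itself. Over a distance $r$ it acts by a Möbius map $\mathcal M_r$.

Let $(C,D)$ be the lower row of the transfer matrix. Moving the left endpoint gives

$$
\partial_r(|D|^2-|C|^2)=2\operatorname{Re}\sigma\,(|C|^2+|D|^2).
$$

The image disk has radius $(|D|^2-|C|^2)^{-1}\le e^{-2r\operatorname{Re}\sigma}$. This is Weyl's nested-disk construction. It gives a unique $m$, analytic in $\sigma$ and continuous in $\psi\in L^2$. The Schwarz-Pick lemma gives

$$
|\mathcal M_r(m)-\mathcal M_r(m')|\le\frac{2e^{-2r\operatorname{Re}\sigma}\,|m-m'|}{1-|m'|}. \tag{B1}
$$

For real $\sigma$, we also have $(1-|m|^2)_x=4\sigma-(4\sigma+2\operatorname{Re}w)(1-|m|^2)$. Hence

$$
(1-|m(x)|^2)^{-1}\le C\Big(1+\sup_{[x-1,x]}|\psi|\Big). \tag{B2}
$$

*Balance law.* Under the NLS flow, $w=\partial_x\ln\mathrm v_2-\sigma$, so

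$$
w_t=-i\,\partial_x\left(\tfrac12\bar\psi_xm+\sigma w-\tfrac12\rho\right).
$$

Substituting $\bar\psi_xm=w_x+w^2+2\sigma w-\rho$ gives the current $J$.

Under $\psi_t=-i\Phi\psi$, write $m_t=-i\Phi m+\tilde m$. Differentiating Eq. (11) gives $\tilde m_x=i\Phi_xm-2(\sigma+w)\tilde m$. The resulting contribution to $w_t$ is

$$
\bar\psi\tilde m=\kappa\int_0^\infty R(x-r)\,\mathcal K(x,r)\,dr,\qquad
\mathcal K=i\bar\psi(x)\,m(x-r)\,e^{-2\int_{x-r}^x(\sigma+w)}.
$$

Differentiating Eq. (11) in $\sigma$ shows that $\int_0^\infty\mathcal K\,dr=-\frac i2\partial_\sigma w$. Since $R(x-r)=R(x)-\int_{x-r}^x\rho+r\bar\rho$, Eq. (12) follows with

$$
S_1=\int_0^\infty dr\,\mathcal K\int_{x-r}^x\rho,\qquad S_2=\int_0^\infty r\,\mathcal K\,dr .
$$

The exponential in $\mathcal K$ equals $\mathcal M_r'(m(x-r))$. Equations (B1) and (B2), with Cauchy's estimate for $\mathcal M_r''$, make $S_1$ and $S_2$ quasi-local.

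Tested against a smooth function, every term of Eq. (12) is continuous in $\psi\in L^2$. The identity therefore extends from smooth solutions to Gibbs solutions.

## Appendix C: Static estimates

At $\kappa=0$, the Feynman-Kac formula represents the Gibbs state by the transfer operator

$$
\mathfrak h=-\frac T2\Delta_\psi+\frac{(|\psi|^2-1)^2}{2T}\qquad\text{on }L^2(\mathbb C).
$$

On the line, $\psi(x)$ is the stationary reversible diffusion associated with its ground state $\Omega_0$, of energy $E_0$. We use two standard facts.

1. At fixed $T$, a quartic potential is intrinsically ultracontractive [15]. Thus, for $r\ge1$, the kernel of $e^{-r(\mathfrak h-E_0)}$ is $\Omega_0(\psi)\Omega_0(\psi')[1+O(e^{-c_Tr})]$, uniformly in its arguments.
2. With $|\psi|=1+\sqrt T\vartheta$, the harmonic approximation [16] applies in the radial sector. As $T\to0$, the low eigenvalues and eigenfunctions converge to those of $-\frac12\partial_\vartheta^2+2\vartheta^2$. In particular, the radial gap tends to $2$.

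### Proof of Lemma 2

Testing the ground-state equation against $e^{2|\vartheta|}\Omega_0$ gives

$$
\left\langle\left(\tfrac12\vartheta^2-E_0-\tfrac12\right)e^{2|\vartheta|}\right\rangle\le0 .
$$

All moments of $\vartheta$ are therefore bounded uniformly in $T$. The forward-backward martingale decomposition [17] writes $\psi(x)-\psi(0)$ as $\sqrt T/2$ times a difference of two Brownian increments. Its $L^p$ norms are thus $O(\sqrt{T|x|})$.

These bounds give tightness. By the second fact, $\delta\rho/\sqrt T$ converges to the Gaussian process with covariance $e^{-2|x|}$. Given $|\psi|$, phase increments are independent Gaussians of variance $T\int\rho^{-1}$. After rescaling, they converge to those of an independent Brownian motion. This is the stated Gaussian field.

Put $\psi_0=\psi(0)/|\psi(0)|$ and $m_0=z\psi_0$. Equation (11) gives

$$
(m-m_0)_x=-[2\sigma+\bar\psi_0(m+m_0)](m-m_0)+(\psi-\psi_0)-(\bar\psi-\bar\psi_0)m^2 .
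$$

For $\operatorname{Re}\sigma>1$, the damping rate is at least $2\operatorname{Re}\sigma-2$. Hence $\delta w=O(\sqrt T)$ in every $L^p$. Substituting this bound back shows that $m-m_0$ solves the linearized equation up to $O(T)$, which gives Eq. (19). Cauchy's formula gives the same statements for $\partial_\sigma\delta w$. Taylor expansion now proves convergence of the rescaled moments at fixed positions.

It remains to dominate the covariance integral. Restart Eq. (11) at $x-r$ from the value $z\psi/|\psi|$. By Eq. (B1), the error in $m(x)$ is $O(\sqrt Te^{-2r})$ in every $L^p$, and likewise for $\partial_\sigma m$. Thus $T^{-d/2}X$ is quasi-local uniformly in $T$.

Phase-invariant functions on intervals a distance $r$ apart are coupled only through the radial sector. Their correlation coefficient is at most $e^{-r}$ for small $T$. Dominated convergence completes the proof.

### Proof of Lemma 1

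*Without gravity.* By the first fact, the joint law on two arcs separated by gaps of length at least $r$ is the product of their infinite-volume laws, up to a factor $1+O(e^{-c_Tr})$. Joint cumulants of quasi-local fields therefore decay faster than any power of the diameter, uniformly in $L$, and converge as $L\to\infty$.

A $j$th cumulant of Fourier modes is $O(L^{1-j/2})$, which gives the Gaussian limit. The same cumulant bound gives $R=O(\sqrt L)$ in every moment.

The mean of $B$ is bounded. Expand its $j$th centered moment in cumulants. A partition with $b$ blocks contributes $O(L^{b-j})$, so only pairings survive. They converge to the moments of a double Wiener integral, whose $L^j$ norm is at most $C_j\|\Gamma\|_{L^2}\|X\|\|Y\|$.

*With gravity.* The GPP state is obtained by reweighting with

$$
\Theta=\exp\Big(\frac\kappa{2T}\int R^2\Big)=\exp\sum_{n\ge1}\frac{\eta|\hat\rho_n|^2}{Tn^2}\ \ge1 .
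$$

Choose $p>1$ and $\epsilon>0$ with $(1+2\epsilon)p\eta<1$. We show that $\langle\Theta^p\rangle_0$ is bounded in $L$, where the subscript denotes $\kappa=0$.

Let $E(\varphi)$ be the lowest eigenvalue of $\mathfrak h_\varphi=\mathfrak h-\varphi\rho/T$, and put $P(\varphi)=T[E_0-E(\varphi)]$. For small $T$,

$$
P(\varphi)\le P'(0)\varphi+\tfrac12(1+\epsilon)\varphi^2\qquad\text{for all real }\varphi. \tag{C1}
$$

For $|\varphi|\le\frac12$, rescaling $\psi$ and $x$ identifies $P''(\varphi)$ with $\|\rho\|^2/T'$ at temperature $T'=T(1+\varphi)^{-3/2}$. This tends to $1$ by Lemma 2. For $|\varphi|\ge\frac12$, minimizing the potential gives $P\le\varphi+\varphi^2/2+O(T)$, while $P'(0)=1+O(\sqrt T)$. The two cases prove Eq. (C1).

Now let $\varphi(x)$ be continuous with zero mean. Apply Hölder's inequality for traces to the Trotter product, together with

$$
\operatorname{tr}e^{-L\mathfrak h_\varphi}\le e^{-(L-1)E(\varphi)}\operatorname{tr}e^{-\mathfrak h_\varphi}\le e^{-LE(\varphi)+C_T(1+\varphi^2)} .
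$$

For large $L$, Eq. (C1) then gives

$$
\left\langle e^{\int\varphi\rho/T}\right\rangle_0\le C_T\exp\left[\frac{1+2\epsilon}{2T}\int\varphi^2\right].
$$

Average this over a zero-mean Gaussian $\varphi$ with covariance $p\kappa T(-\partial_x^2)^{-1}$. The result is

$$
\langle\Theta^p\rangle_0\le C_T\prod_{n\ge1}\left[1-\frac{(1+2\epsilon)p\eta}{n^2}\right]^{-1}<\infty .
$$

The part of $\ln\Theta$ with $n>N$ has mean $O(1/N)$, uniformly in $L$. Hence $\Theta$ converges in law jointly with the Fourier modes, and the last bound allows expectations to pass to the limit. Reweighting the limiting Gaussian gives Eq. (18).

For $1<p'<p$, $\langle\Theta^{p'}\rangle_0$ converges to $\prod_n(1-p'\eta_T/n^2)^{-1}$. This is bounded uniformly in small $T$, because $\eta_T\le(1+\epsilon)\eta$. Hölder's inequality transfers the bound on $B$ to the GPP state, with a constant independent of $T$.

## References

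[1] H. van Beijeren, Phys. Rev. Lett. **108**, 180601 (2012); H. Spohn, J. Stat. Phys. **154**, 1191 (2014).

[2] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 2007).

[3] R. Takada, "Long-wavelength amplification of an NLS conserved-charge violation in a one-dimensional Gross-Pitaevskii-Poisson field," arXiv:2603.27887.

[4] O. C. Eldridge and M. Feix, Phys. Fluids **6**, 398 (1963); J.-B. Fouvry, B. Bar-Or, and P.-H. Chavanis, arXiv:1907.07213.

[5] L. Biagetti, M. Łebek, M. Panfil, and J. De Nardis, "Generalised BBGKY hierarchy for near-integrable dynamics," arXiv:2408.00593.

[6] M. Duerinckx and L. Saint-Raymond, "Lenard-Balescu correction to mean-field theory," arXiv:1911.10151.

[7] A. Aggarwal and M. Nicoletti, "Fluctuations for the Toda lattice," arXiv:2604.14346.

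[8] M. Łebek, M. Panfil, and A. Bastianello, "Hydrodynamic diffusive correlations in the integrable Non-Linear Schrödinger equation," arXiv:2612.02278.

[9] A. Carati and A. M. Maiocchi, arXiv:1011.5846; D. Bambusi, A. Maiocchi, and L. Turri, arXiv:1805.10072.

[10] T. Grava, A. Maspero, G. Mazzuca, and A. Ponno, "Adiabatic invariants for the FPUT and Toda chain in the thermodynamic limit," arXiv:2001.08070.

[11] F. M. Surace and O. Motrunich, "Weak integrability breaking perturbations of integrable models," arXiv:2302.12804.

[12] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).

[13] B. Harrop-Griffiths, R. Killip, and M. Vişan, Forum Math. Pi **12**, e6 (2024).

[14] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993); Commun. Math. Phys. **166**, 1 (1994).

[15] E. B. Davies and B. Simon, J. Funct. Anal. **59**, 335 (1984).

[16] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

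[17] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).
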